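\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\gtop}{g_4^{\mathrm{top}}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{Untwisting divide knots of maximal genus defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the knot of every snail divide is untied by a single null-homologous twist. This gives a short proof of Liechti's theorem that divide knots of topological four-genus one realise every positive value of the smooth four-genus.
\end{abstract}

\maketitle

\section{Introduction}

A'Campo's construction turns a generic immersed arc in the disc into a knot in the three-sphere, called a divide knot~\cite{AC1, AC2}. The smooth four-genus of this knot is the number of double points of the arc. Liechti discovered that the topological four-genus~$\gtop$ need not grow with this number at all.

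\begin{thm}[Liechti~\cite{L2}]
\label{main}
Let~$g\ge 1$ be an integer. Then some divide knot has smooth four-genus~$g$ and topological four-genus one.
\end{thm}

His examples are the knots~$K_n$ of the snail divides, see Figure~\ref{snails}. To bound~$\gtop(K_n)$ from above, he determines the Seifert form of the fibre surface in a basis coming from a Hopf plumbing, finds a subgroup of corank two with trivial Alexander polynomial, and applies a criterion of Baader, Feller, Lewark and Liechti~\cite{BFLL}.

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[scale=1.3]
\foreach \k in {1,2,3}{
\begin{scope}[shift={({2.5*\k},0)}]
\draw[gray] (0,0) circle (1);
\draw[thick,domain=-1:1,samples=201,variable=\s]
 plot ({(\k+0.5)*180*(\s)}:{0.25+0.75*(\s)*(\s)});
\fill (0,0) circle (0.025);
\end{scope}}
\end{tikzpicture}
\caption{The divides of~$K_1$,~$K_2$ and~$K_3$, with the radial coordinate rescaled. We twist along the circle lying over the dot.}
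\label{snails}
\end{center}
\end{figure}

In this note, we keep the examples and replace that analysis by one geometric observation. A snail divide turns steadily around the centre of the disc, and its tangent line turns with it. Undoing this rotation of the tangent lines is a null-homologous twist of the three-sphere. After the twist, the knot has only one local maximum, so it is trivial. By a result of McCoy~\cite{McCoy}, a knot untied by one such twist has topological four-genus at most one. We need no fibre surface, no plumbing and no Seifert matrix of~$K_n$.

The deep inputs are those of the original proof: Freedman's theorem on knots with Alexander polynomial one, and the value of the smooth four-genus of a divide knot. We include short proofs of the other two known ingredients, namely the case of McCoy's bound that we use, and the fact that~$K_n$ has nonzero signature. The latter was obtained in~\cite{L1} from the Seifert form and is quoted in~\cite{L2}.

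The argument gives more than Theorem~\ref{main}. The untwisting number of a knot is the least number of null-homologous twists that untie it~\cite{Ince}. Since the unknotting number of a divide knot is the number of double points~\cite{AC1}, we get the following.

\begin{cor}
For~$n\ge1$, the divide knot~$K_n$ has unknotting number~$n$ and untwisting number one.
\end{cor}

The closest precedent is the~$(n,1)$-cable of the trefoil. It has topological four-genus one, as shown by Feller, Miller and Pinz\'on-Caicedo~\cite{FMP} and then, using twists, by McCoy~\cite{McCoy}. McCoy's method has also been applied to torus knots~\cite{McCoy} and to three-braid knots~\cite{BLMT}. Full twists of other divide knots appear in Yamada's work on lens space surgeries~\cite{Yamada}. What we add is the twist that unties the snail knots.
\smallskip

\noindent
\textbf{Organisation}. Section~\ref{basics} parametrises the knots~$K_n$ and recalls null-homologous twists. Section~\ref{proof} contains the proof of Theorem~\ref{main}.

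\section{Divide knots and twists}
\label{basics}

\subsection{Divide knots}
Let~$D\subset\mathbf{C}$ be the closed unit disc, and let
\[
\mathbf{S}^3=\{(x,v)\in\mathbf{C}^2 : |x|^2+|v|^2=1\}.
\]
For us, a \emph{divide} is a generic properly immersed arc~$P\subset D$. Its knot consists of all~$(x,v)\in\mathbf{S}^3$ such that~$x\in P$ and~$v$ is tangent to~$P$ at~$x$. If~$P$ has~$n$ double points, then both the genus and the smooth four-genus of this knot equal~$n$, by A'Campo~\cite{AC1}; see also Rudolph~\cite{R2}.

For~$\omega>0$, consider the arc
\[
p_\omega(s)=r(s)e^{i\omega s},\qquad r(s)=\sqrt{(1+s^2)/2},\qquad -1\le s\le 1,
\]
which spirals in from~$\partial D$ and back out. Its unit tangent vector is~$w(s)e^{i\omega s}$, where
\[
w(s)=\frac{m(s)+i\omega}{\sqrt{m(s)^2+\omega^2}},\qquad m(s)=\frac{r'(s)}{r(s)}=\frac{s}{1+s^2}.
\]
Two distinct parameters have the same image exactly if they are~$s$ and~$-s$ with~$\omega s\in\pi\mathbf{Z}$. The two branches are then transverse, since~$\pm m(s)+i\omega$ are linearly independent over~$\mathbf{R}$. So for~$n\pi<\omega<(n+1)\pi$, the arc is a divide with~$n$ double points, the \emph{snail divide}. Its knot~$K_n$ is the image of the circle~$s^2+t^2=1$ under the immersion
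\begin{equation}
\label{param}
k_\omega(s,t)=e^{i\omega s}\Bigl(r(s),\ \frac{t\,w(s)}{\sqrt2}\Bigr).
\end{equation}
Varying~$\omega$ within this interval changes~$K_n$ by an isotopy. The knot~$K_0$ is trivial, as it has genus zero. The divide of~$K_1$ is a single loop, the divide of the ordinary cusp, so~$K_1$ is a trefoil~\cite{AC2}.

\subsection{Null-homologous twists}
The complement of an unknotted circle~$c\subset\mathbf{S}^3$ is an open solid torus, fibred by open discs~$D_\theta$ with boundary~$c$, where~$\theta\in\mathbf{R}/2\pi\mathbf{Z}$. A \emph{twist} along~$c$ is a diffeomorphism~$T$ of this solid torus that rotates each~$D_\theta$ by the angle~$\theta$, or each by~$-\theta$. Up to isotopy, it inserts one full twist into the strands passing through~$D_0$. Counting the new crossings gives
\begin{equation}
\label{linking}
\lk(Ta,Tb)=\lk(a,b)+\varepsilon\,\ell(a)\ell(b),\qquad \ell=\lk(\,\cdot\,,c),
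\end{equation}
for disjoint oriented closed curves~$a,b$ in~$\mathbf{S}^3\setminus c$. Here~$\varepsilon=\pm1$ is the handedness of the twist.

The twist is \emph{null-homologous} for a knot~$K\subset\mathbf{S}^3\setminus c$ if~$\ell(K)=0$. In this case~$K$ has a Seifert surface~$F$ disjoint from~$c$, obtained from any Seifert surface by tubing along arcs of~$c$. If~$S$ is the Seifert form of~$F$, then by~\eqref{linking} the Seifert surface~$T(F)$ of~$T(K)$ has the Seifert form
\begin{equation}
\label{form}
S_T(a,b)=S(a,b)+\varepsilon\,\ell(a)\ell(b),\qquad a,b\in\mathrm{H}_1(F;\mathbf{Z}).
\end{equation}

\section{Proof of Theorem~\ref{main}}
\label{proof}

The main step is the following observation.

\begin{prop}
\label{untwist}
One null-homologous twist turns~$K_n$ into the unknot.
\end{prop}

\begin{proof}
Let~$c$ be the great circle~$\{x=0\}$, which bounds the discs~$\{\arg x=\theta\}$. The map
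\[
T(x,v)=\bigl(x,\ e^{-i\arg x}\,v\bigr)
\]
is a twist along~$c$. It is null-homologous for~$K_n$, because~$\arg x$ has the continuous real-valued branch~$\omega s$ on~$K_n$. By~\eqref{param}, the knot~$T(K_n)$ is parametrised by
\[
\Bigl(r(s)e^{i\omega s},\ \frac{t\,w(s)}{\sqrt2}\Bigr),\qquad s^2+t^2=1.
\]
Consider the standard height function~$h=\operatorname{Im}v$ on~$\mathbf{S}^3$. Its two poles lie on~$c$, hence not on~$T(K_n)$. Along~$T(K_n)$, we have
\[
h=t\cdot\frac{\omega}{\sqrt{2(m^2+\omega^2)}},\qquad\text{where}\quad m^2=\frac{1-t^2}{(2-t^2)^2}.
\]
Since~$m^2$ decreases as~$|t|$ grows from~$0$ to~$1$, the height is a function of~$t$ with positive derivative. Therefore its only critical points on the circle~$s^2+t^2=1$ are one nondegenerate maximum and one nondegenerate minimum. Thus~$T(K_n)$ has bridge number one, so it is the unknot.
\end{proof}

We combine this with two known facts, both proved below.

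\begin{prop}[special case of Theorem~1 in~\cite{McCoy}]
\label{bound}
If one null-homologous twist turns a knot~$K$ into the unknot, then~$\gtop(K)\le1$.
\end{prop}

\begin{lem}[see~\cite{L1}]
\label{signature}
For~$n\ge1$, the signature~$\sigma(K_n)$ is nonzero.
\end{lem}

Let~$g\ge1$. The knot~$K_g$ has smooth four-genus~$g$, since its divide has~$g$ double points. Propositions~\ref{untwist} and~\ref{bound} give~$\gtop(K_g)\le1$. Lemma~\ref{signature} and Kauffman and Taylor's inequality~$|\sigma|\le2\gtop$ for knots~\cite{KT} give~$\gtop(K_g)\ge1$. This proves Theorem~\ref{main}.

The next proof is McCoy's stabilisation argument, specialised to one twist. Its last step goes back to Rudolph~\cite{R1}; compare also~\cite{BFLL}.

\begin{proof}[Proof of Proposition~\ref{bound}]
Take~$F$,~$S$ and~$S_T$ as in~\eqref{form}, so that~$S_T$ is a Seifert form of the unknot. Adding a small trivial handle to~$F$ gives a Seifert surface~$G$ for~$K$ with Seifert form~$S\oplus\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. The vector~$e=(1,\varepsilon)$ in the second summand has self-pairing~$\varepsilon$. By~\eqref{form}, the injection
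\[
\mathrm{H}_1(F;\mathbf{Z})\to\mathrm{H}_1(G;\mathbf{Z}),\qquad a\mapsto a+\ell(a)e,
\]
pulls the Seifert form of~$G$ back to~$S_T$. In particular, it preserves the intersection form, so its image~$V$ is spanned by all but one of the pairs in some symplectic basis of~$\mathrm{H}_1(G;\mathbf{Z})$. Diffeomorphisms of~$G$ act transitively on symplectic bases~\cite[Theorem~6.4]{FM}. Hence~$V=\mathrm{H}_1(G_0;\mathbf{Z})$ for a subsurface~$G_0$ in the interior of~$G$, with connected boundary and of genus~$g(G)-1$.

The knot~$\partial G_0$ has the Seifert form~$S_T$, so its Alexander polynomial is one. By Freedman's theorem~\cite{Free},~\cite[Theorem~11.7B]{FQ}, such a knot bounds a locally flat disc in the four-ball. Replacing~$G_0$ by this disc and pushing the interior of the result into the four-ball, we obtain a locally flat surface of genus one bounded by~$K$.
\end{proof}

For the signature, we compare~$K_n$ with the trefoil by crossing changes of one sign, as Przytycki did for positive knots~\cite{Prz}. The crossing changes occur when a double point of the divide passes through~$\partial D$, as in A'Campo's unknotting of divide knots~\cite{AC1}.

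\begin{proof}[Proof of Lemma~\ref{signature}]
Let~$\omega$ increase through~$j\pi$, where~$j\ge1$ is an integer. At~$\omega=j\pi$, the immersion~$k_\omega$ has exactly one double point: the two points~$k_\omega(\pm1,0)=(e^{\pm i\omega},0)$ meet at~$(-1)^j(1,0)$. By~\eqref{param}, their relative velocity and the oriented tangent vectors of the two strands are, up to positive factors,~$(-1)^j$ times
\[
(i,0),\qquad(0,1+2i\omega),\qquad(0,1-2i\omega).
\]
These three vectors form a basis of the tangent space of~$\mathbf{S}^3$ at~$(1,0)$, with the same orientation for all~$\omega>0$. Moreover,~$-\mathrm{id}$ preserves the orientation of~$\mathbf{S}^3$. So~$K_j$ arises from~$K_{j-1}$ by a crossing change whose sign does not depend on~$j$.

A crossing change is a null-homologous twist on two strands, and its sign determines~$\varepsilon$. By~\eqref{form}, it adds the semidefinite form~$2\varepsilon\,\ell\otimes\ell$ to the symmetrised Seifert form. Hence the sequence~$\sigma(K_0),\sigma(K_1),\sigma(K_2),\dots$ is monotone. It begins with~$0$ and~$\pm2$, so~$|\sigma(K_n)|\ge2$ for all~$n\ge1$.
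\end{proof}

\end{document}
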